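\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cn}{C^{\mbox{\tiny non-causal}}}
\newcommand{\Cc}{C^{\mbox{\tiny causal}}}

\begin{document}
\title{The Advantage of Non-Causal over Causal Side Information\\ -- Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafar showed that knowing the side information $S_T$ non-causally, instead of causally, raises capacity by at most $h=H(S_T|S_R)$, where $S_R$ is the side information at the receiver. We find the optimal form of this bound. For every distribution of $(S_T,S_R)$, a single-letter formula gives the supremum of the advantage over all channels. For one fair bit unknown to the receiver it is $\log_2(5/4)$ bits. The best bound in terms of $h$ alone is $\ln h+1-\gamma+o(1)$ nats for large $h$, where $\gamma$ is Euler's constant, and we also find its first two terms for small $h$. Multiuser channels behave differently. For the multiple access channel, the broadcast channel and the degraded relay channel, the linear bound is shown to be exactly optimal at every value of the conditional entropy. A multiple access channel can even have causal sum capacity arbitrarily close to zero and non-causal sum capacity arbitrarily close to the bound.
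\end{abstract}

\section{Introduction}
Two classical formulas describe a channel whose state is observed by the transmitter. Shannon's \cite{Shannon} applies when the states are revealed one at a time, and Gel'fand and Pinsker's \cite{GP} when they are all known in advance. Jafar \cite{Jafar} compared the two by letting a genie hand the transmitter's side information $S_T$ to a receiver that holds $S_R$. He obtained
\begin{equation}\label{eq:jafar}
\Cn-\Cc\leq H(S_T|S_R),
\end{equation}
and similar bounds for multiple access and degraded relay channels. The argument rests on the equality of the two capacities when the receiver knows $S_T$. Lapidoth, Ni and Wang \cite{LNW} recently extended that equality to networks in which no node both sends and receives.

A second line of work comes from channel simulation \cite{HJMR,BG}. Li and El Gamal \cite{LiElGamal} defined the excess functional information, bounded it by the logarithm of a mutual information, and used the bound to derive the Gel'fand--Pinsker rate from Shannon strategies on long blocks. Li \cite{Li26} has now found the optimal additive constant in that bound. Applied to one channel use, these results imply that the left side of (\ref{eq:jafar}) is at most $\ln H(S_T)+1-\gamma+o(1)$ nats for large $H(S_T)$. This and (\ref{eq:jafar}) are the best earlier estimates that we know of. The logarithmic estimate takes no account of $S_R$. Also, the examples in \cite{Li26} do not show that it is tight: they concern simulation cost, and they leave the entropy of the source uncontrolled.

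We address the following questions.
\begin{enumerate}
\item {\it Optimal bound:} For a given distribution of $(S_T,S_R)$, what is the smallest number that can replace the right side of (\ref{eq:jafar})? Theorem \ref{th:exact} gives it exactly.
\item {\it Dependence on the genie bits:} How large can the advantage be for a given $H(S_T|S_R)$? Theorem \ref{th:upper} strictly improves (\ref{eq:jafar}) at every positive value, and Theorem \ref{th:sharp} gives the optimal bound to two terms at both ends of the range.
\item {\it Networks:} Do the multiuser bounds improve in the same way? Theorems \ref{th:mac}, \ref{th:bc} and \ref{th:relay} show that, as functions of the conditional entropy, they cannot be improved at all.
\end{enumerate}

\section{Background and Channel Model}
Channel and state alphabets are finite, and information is measured in nats. We write $[n]=\{1,\dots,n\}$, and $\gamma=0.5772\ldots$ is Euler's constant. For single user channels we abbreviate $S=S_T$ and $V=S_R$. The pairs $(S_i,V_i)$ are i.i.d., and every $s\in\mathcal S$ has positive probability. A channel is a memoryless kernel $P(y|x,s,v)$. This is equivalent to the model of \cite{Jafar}, because a physical state seen by neither terminal can be averaged out. The input at time $i$ is a function of the message $W$ and of $S^i$ in the causal case, or of $W$ and $S^n$ in the non-causal case. Capacities are for vanishing average error probability.

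The single user capacities are \cite{Shannon,GP,CoverChiang}
\begin{align}
\Cn&=\max_{P(u|s),\,x(u,s)} I(U;Y|V)-I(U;S|V),\label{eq:gp}\\
\Cc&=\max_{P(t)} I(T;Y|V).\label{eq:sh}
\end{align}
In (\ref{eq:gp}), $U-S-V$ is a Markov chain, so the objective equals the more familiar $I(U;Y,V)-I(U;S)$. In (\ref{eq:sh}), the strategy $T$ is a random map from states to inputs, independent of $(S,V)$, and $X=T(S)$.

\section{The Exact Advantage of Non-Causal Side Information}
Let $P=P(u|s)$ be a kernel into a finite set $\mathcal U$. A random map $T:\mathcal S\to\mathcal U$ \emph{represents} $P$ if it is independent of $(S,V)$ and $T(s)$ has law $P(\cdot|s)$ for every $s$. Define
\[
H^*(P)=\min_{T\text{ represents }P}H(T(S)|T,V),\qquad \Psi(P)=H^*(P)-I(U;S|V).
\]
The minimization is a linear program in the probabilities of the maps $t$, with costs $H(t(S)|V)$. Hence $H^*$ is piecewise linear and continuous in $P$. For constant $V$, $\Psi$ is the excess functional information of \cite{LiElGamal}.

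\begin{theorem}\label{th:exact} \emph{(Optimal bound for every distribution)}
For every distribution of $(S,V)$,
\[
\sup_{\mathrm{channels}}\left(\Cn-\Cc\right)=\Delta(S|V):=\max_{P(u|s):\ |\mathcal U|\leq|\mathcal S|}\Psi(P).
\]
Allowing larger alphabets $\mathcal U$ does not change the maximum.
\end{theorem}

\proof [Converse] This part is the reduction of \cite{LiElGamal}, with $V$ added. Let $P$ and $x(u,s)$ attain (\ref{eq:gp}), and let $T$ attain $H^*(P)$. A causal transmitter can form $U=T(S)$ and send $x(U,S)$. The law of $(S,V,U,Y)$ is then the same as in (\ref{eq:gp}), so
\[
\Cc\geq I(T;Y|V)=I(T,U;Y|V)-I(U;Y|T,V)\geq I(U;Y|V)-H^*(P)=\Cn-\Psi(P).
\]

[Achievability] Given any $P$, we build channels whose advantage is at least $\Psi(P)-o(1)$. By continuity we may assume that all $P(u|s)$ are positive. Linear programming duality provides a function $\lambda(s,u)$ such that
\begin{equation}\label{eq:dual}
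\E\lambda(S,t(S))\leq H(t(S)|V)\ \text{ for every map }t,\qquad \E\lambda(S,U)=H^*(P).
\end{equation}
Let $Q(u|v)$ be the law of $U$ given $V$ under $P$, and set
\[
\rho(s,u)=c+\lambda(s,u)+\sum_v P(v|s)\ln Q(u|v),
\]
where the constant $c$ makes $\rho$ nonnegative. For every $U'$ such that $U'-S-V$ is a Markov chain,
\begin{equation}\label{eq:rho}
\E\rho(S,U')=c+\E\lambda(S,U')+\E\ln Q(U'|V).
\end{equation}

Let $M$ be large. The channel takes an input $(u,j)\in\mathcal U\times[M]$ and outputs $(u,J')$. Here $J'=j$ with probability $\rho(s,u)/\ln M$, and $J'$ is an erasure otherwise. Thus the second output pays a reward of $\rho(s,u)$ nats, and it appears so rarely that its presence says almost nothing about the state.

In (\ref{eq:gp}), use $(U,J)$ as both auxiliary variable and input, with $J$ uniform and independent of $(S,V,U)$. By (\ref{eq:dual}) and (\ref{eq:rho}),
\[
\Cn\geq H(U|V)+\E\rho(S,U)-I(U;S|V)=c+\Psi(P).
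\]
Now let $T$ be any causal strategy, and let $U'$ be the first output. Then
\begin{align*}
I(T;Y|V)&\leq H(U'|V)-H(U'|T,V)+H(J')\\
&\leq-\E\ln Q(U'|V)-\E\lambda(S,U')+\E\rho(S,U')+o(1)\\
&=c+o(1).
\end{align*}
The second line bounds the first term by a cross entropy and the second by (\ref{eq:dual}). The $o(1)$ is the entropy of the erasure indicator, which vanishes uniformly in $T$ as $M\to\infty$.

[Cardinality] Fix any $P$, with $\lambda$ as in (\ref{eq:dual}). For every kernel $P'$ into the same alphabet, (\ref{eq:dual}) gives
\[
\Psi(P')\geq\sum_u P'(u)\Big(\E[\lambda(S,u)|U=u]+H(S|V,U=u)\Big)-H(S|V),
\]
where the right side is computed under $P'$. Equality holds at $P'=P$. Keep the posteriors $P(s|u)$ fixed, and vary the weights $P'(u)\geq0$ subject to the $|\mathcal S|$ equations $\sum_uP'(u)P(s|u)=P(s)$. The right side is linear in the weights. It is therefore maximized at a vertex, where at most $|\mathcal S|$ weights are positive. At this vertex $\Psi(P')\geq\Psi(P)$.\hfill\QED

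\subsection{Example: Binary Side Information}
Let $S$ be Bernoulli with parameter $p\in(0,1)$ and entropy $h$, and let $V$ be constant. Put $x=e^{-h/p}$ and $y=e^{-h/(1-p)}$. We claim that
\begin{equation}\label{eq:binary}
\Delta=(1-p)\ln\frac{1-xy}{1-x}+p\ln\frac{1-xy}{1-y}.
\end{equation}
It suffices to take $U$ binary. A map costs $h$ if it separates the two states and $0$ otherwise. So, after relabeling $U$ if necessary, maximal coupling gives $H^*(P)=h(1-P(1|0)-P(0|1))$; see also \cite{CST}. Write $I(U;S)$ as the minimum of $\E\ln(P(U|S)/Q(U))$ over $Q=(1-z,z)$. Maximizing over $P$ first gives
\[
\Delta=\max_{0\leq z\leq1}\ h+(1-p)\ln A_0+p\ln A_1,\qquad A_0=1-z+zy,\quad A_1=z+(1-z)x.
\]
The objective is strictly concave and vanishes at $z=0$ and $z=1$, so its maximum is interior. Since $(1-x)A_0+(1-y)A_1=1-xy$, the two summands of this identity are in the ratio $(1-p):p$ at the maximum. This proves (\ref{eq:binary}).

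For $p=1/2$ we have $x=y=1/4$ and $\Delta=\ln(5/4)$. Advance knowledge of a fair bit is thus worth at most $\log_2(5/4)\approx0.322$ bits per channel use, and no smaller number works for all channels. The bound (\ref{eq:jafar}) gives one bit.

\section{Genie Bits and the Value of Non-Causal Side Information}
We now look for the best bound that, like (\ref{eq:jafar}), depends only on the conditional entropy. By Theorem \ref{th:exact} it is
\[
G(h)=\sup\{\Delta(S|V):\ H(S|V)\leq h\}.
\]

\subsection{A Logarithmic Bound}
\begin{theorem}\label{th:upper}
For every $h\geq0$,
\[
G(h)\leq F(h):=\min_{0<\beta\leq1}\left\{\beta h+\ln\Gamma(\beta)-(1-\beta)\gamma\right\}\leq\ln(1+h)+1-\gamma.
\]
Moreover, $F(h)<h$ for every $h>0$.
\end{theorem}
The choice $\beta=1$ is exactly (\ref{eq:jafar}). The proof uses the exponential representation of \cite{LiElGamal}. As in the Poisson matching lemma \cite{LiAnantharam}, the same exponential variables are also weighed against the receiver's posterior, which the transmitter need not know.

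\proof Fix $P$, with $Q(u|v)$ as before. Let $Z=(Z_u)$ be independent unit exponentials, independent of $(S,V)$, and let
\begin{equation}\label{eq:race}
T(s)=\arg\min_u Z_u/P(u|s),\qquad U=T(S).
\end{equation}
Then $T$ represents $P$. The minimum in (\ref{eq:race}) is a unit exponential, whose logarithm has mean $-\gamma$. Hence $\E\ln(Z_U/Q(U|V))=I(U;S|V)-\gamma$.

Let $0<\beta<1$, $\alpha=1-\beta$ and $\eta=H(U|T,V)=H(U|Z,V)$. Bound $\eta$ by the cross entropy with the distribution proportional to $(Q(u|V)/Z_u)^{1/\alpha}$:
\begin{equation}\label{eq:cross}
\alpha\eta\leq I(U;S|V)-\gamma+\alpha\,\E\ln\sum_u\left(Z_u/Q(u|V)\right)^{-1/\alpha}.
\end{equation}
Given $V=v$, take a unit rate Poisson process $(\tau_i)$ with independent marks of law $Q(\cdot|v)$. The first arrival times of the different marks have the same joint law as the variables $Z_u/Q(u|v)$. So the sum in (\ref{eq:cross}) is stochastically dominated by $\Lambda=\sum_i\tau_i^{-1/\alpha}$. By Campbell's formula \cite{Kingman},
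\[
\E e^{-t\Lambda}=\exp\left(-\int_0^\infty\big(1-e^{-tx^{-1/\alpha}}\big)dx\right)=e^{-\Gamma(\beta)t^\alpha}.
\]
If $Z'$ is an independent unit exponential, this says that $\Gamma(\beta)(Z'/\Lambda)^\alpha$ is a unit exponential as well. Taking expected logarithms gives $\alpha\,\E\ln\Lambda=\ln\Gamma(\beta)+\beta\gamma$. Substituting in (\ref{eq:cross}),
\[
\eta-I(U;S|V)\leq\beta\eta+\ln\Gamma(\beta)-(1-\beta)\gamma.
\]
This also holds trivially for $\beta=1$. Since $\eta\leq H(S|V)$, we conclude that
\begin{equation}\label{eq:raceF}
\Psi(P)\leq H(U|T,V)-I(U;S|V)\leq F(H(S|V)).
\end{equation}
As $F$ is nondecreasing, $G\leq F$. For the explicit bound, take $\beta=1/(1+h)$ and use $\Gamma(\beta)\leq1/\beta$. Finally, the expression defining $F$ has derivative $h$ at $\beta=1$, so $F(h)<h$ when $h>0$.\hfill\QED

\subsection{Optimality for Large and Small Entropy}
\begin{theorem}\label{th:sharp}
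The optimal bound satisfies
\begin{align}
G(h)&=\ln h+1-\gamma+o(1)&&\text{as }h\to\infty,\label{eq:large}\\
G(h)&=h-(1+o(1))\,h\,\frac{\ln\ln(1/h)}{\ln(1/h)}&&\text{as }h\to0.\label{eq:small}
\end{align}
Both lower bounds hold without receiver side information.
\end{theorem}
We prove (\ref{eq:large}) here and (\ref{eq:small}) in the Appendix. Following \cite{Li26}, we let the state describe a set whose log-density is roughly exponentially distributed, and we argue by majorization. The source in \cite{Li26} is a fully random subset. Here the sets must come from a family so small that $H(S)$ barely exceeds $I(U;S)$.

\proof By Theorems \ref{th:exact} and \ref{th:upper}, it suffices to find, for every large integer $\sigma$, a pair $(S,U)$ with $H(S)\leq\sigma+O(\ln\sigma)$ and $\Psi\geq\ln\sigma+1-\gamma-o(1)$.

Let $\Theta-\ln\sigma$ be exponential with mean $\sigma$, conditioned to be at most $\sigma^2$. Then $\E\Theta\leq\sigma+\ln\sigma$, and the differential entropy is $h_{\rm d}(\Theta)=\ln\sigma+1-o(1)$. The integer $B=\lceil\exp(\lceil\sigma\Theta\rceil/\sigma)\rceil$ takes $O(\sigma^3)$ values and satisfies
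\[
B\geq\sigma,\qquad \Theta\leq\ln B\leq\Theta+2/\sigma.
\]
Let $n$ be $\sigma^2$ times the product of these values, so that $\ln n=O(\sigma^5)$. Put
\[
M=\lceil8\sigma^2\ln n\rceil,\qquad \Phi(x)=\min\{1,\ 1-e^{-x}+2x/\sigma\}.
\]

We claim that for each value $b$ of $B$ there are $M$ partitions of $[n]$, each into $b$ equal cells, such that every set of $j$ points meets at most a fraction $\Phi(j/b)$ of the $Mb$ cells. Only $1\leq j\leq\sigma b/2$ needs proof. Generate the partitions by independent uniform permutations of $[n]$, reduced modulo $b$. By comparison with sampling with replacement, the expected number of cells of one partition met by a fixed set of $j$ points is at most
\[
b\left(1-(1-1/b)^j\right)+\frac{j^2}{2n}\leq b(1-e^{-j/b})+\frac{j}{2b}+\frac{j^2}{2n}\leq b(1-e^{-j/b})+\frac j\sigma .
\]
Reveal the $Mj$ images of the points one at a time. Composing a permutation with a transposition changes the image set in at most one element. Hence the Doob martingale of the total count has increments at most $1$ in absolute value. By Azuma's inequality, the count exceeds its mean by $Mj/\sigma$ with probability at most $e^{-Mj/(2\sigma^2)}\leq n^{-4j}$. There are at most $n^j$ sets of size $j$, so a union bound proves the claim.

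Let $B$, $J$ and $U$ be independent, with $J$ uniform on $[M]$ and $U$ uniform on $[n]$. The state $S$ consists of $B$, $J$, and the cell of partition $(B,J)$ that contains $U$. Then
\[
I(U;S)=\E\ln B\leq\E\Theta+2/\sigma,\qquad H(S)=H(B)+\ln M+\E\ln B\leq\sigma+O(\ln\sigma).
\]
Any map $t$ used in a representation of $P(u|s)$ picks a point from each cell. Let $\xi$ be independent of $\Theta$, with distribution function $\Phi$. For every set $A$ of $j$ points, the claim gives
\[
\Pr(t(S)\in A)\leq\E\Phi(j/B)\leq\E\Phi(je^{-\Theta})=\Pr(\lceil\xi e^\Theta\rceil\leq j).
\]
So the law of $t(S)$ is majorized by that of $\lceil\xi e^\Theta\rceil$, and
\[
H(t(S))\geq H(\lceil\xi e^\Theta\rceil)\geq h_{\rm d}(\xi e^\Theta)=h_{\rm d}(\Theta+\ln\xi)+\E\Theta+\E\ln\xi .
\]
We have $h_{\rm d}(\Theta+\ln\xi)\geq h_{\rm d}(\Theta)$ by independence. Also
\[
\E\ln\xi=\int_1^\infty\frac{1-\Phi(x)}x\,dx-\int_0^1\frac{\Phi(x)}x\,dx\to-\gamma
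\]
by dominated convergence. Subtracting $I(U;S)$ gives $\Psi\geq\ln\sigma+1-\gamma-o(1)$.\hfill\QED

\section{The Multiple Access Channel}
Let two transmitters hold independent side information $S_{T1}$ and $S_{T2}$, and let $C_\Sigma$ denote sum capacity. Jafar \cite[Theorem 8]{Jafar} proved that
\[
\Cn_\Sigma-\Cc_\Sigma\leq H(S_{T1},S_{T2}|S_R).
\]
In contrast with the single user case, this bound is optimal.

\begin{theorem}\label{th:mac}
For every $h>0$, the supremum of $\Cn_\Sigma-\Cc_\Sigma$ over two-user multiple access channels with independent $S_{T1},S_{T2}$ and $H(S_{T1},S_{T2}|S_R)=h$ equals $h$. This remains true when $S_{T2}$ and $S_R$ are required to be constant.
\end{theorem}
We first build a channel that will also serve in the broadcast and relay settings.

\subsection{A Hashing Channel}\label{sec:hash}
Fix $h$. Let $r$ be a large integer, with $o(1)$ referring to $r\to\infty$, and set
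\[
N=2^r,\qquad q=N^4,\qquad k=r^2,\qquad d=r^8,\qquad \epsilon=r^{-7}.
\]
The state $S$ is $0$ with probability $1-\theta$ and otherwise uniform on $[N]$, where $\theta$ is chosen so that $H(S)=h$. Then $\theta=O(1/r)$ and $\theta\ln N=h-o(1)$.

A \emph{word} is an element $u$ of $\{0,\dots,N\}^k$. Identify the words with distinct elements of a field $\mathbb F$ of size $2^{(r+1)k}$, and fix an additive map from $\mathbb F$ onto $\mathbb G=\mathbb F_2^{4r}$, a group of order $q$. Let $\mathcal A$ be the set of polynomials over $\mathbb F$ of degree less than $d$, so that $\ln|\mathcal A|=O(r^{11})$. For $a\in\mathcal A$, let $\phi_a(u)\in\mathbb G$ be the image of $a(u)$. This is the usual polynomial hash family \cite{WC}: for uniform $a$, its values at any $d$ distinct words are independent and uniform.

The channel inputs are a word $u$ and a pair $(x,a)\in\mathbb G\times\mathcal A$. If $S$ does not occur in $u$, the channel first replaces $u$ by $(S,\dots,S)$. The sender of $u$ will always know the current state, so we may assume that $S$ occurs in $u$. At each use, the channel draws fresh independent uniform permutations $\Pi=(\Pi_a)_{a\in\mathcal A}$ of $\mathbb G$. It outputs $Y=(\Pi,Z,A')$, where
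\[
Z=\begin{cases}\Pi_a(x)+\phi_a(u),&S\neq0,\\ \text{erasure},&S=0,\end{cases}
\qquad
A'=\begin{cases}a&\text{with probability }\epsilon,\\ \text{erasure}&\text{otherwise.}\end{cases}
\]
The second erasure is independent of everything else. Put $C_0=\theta\ln q+\epsilon\ln|\mathcal A|$.

The idea is as follows. With advance knowledge, one word serves for $k$ consecutive states, and the interference $\phi_a(u)$ can be held constant. A causal strategy must instead make the words for many different states collide under $\phi_a$. Very few $a$ allow this, and restricting $a$ to them wastes the output $A'$.

\begin{lemma}\label{le:nc}
If the sender of $u$ knows the states non-causally, then the sender of $(x,a)$ can communicate at rate $C_0-o(1)$. The first sender needs no knowledge of the message, and the second needs none of the states.
\end{lemma}
\proof In each block of $k$ uses, send the word $u=(S_1,\dots,S_k)$ throughout and keep $a$ fixed. The blocks form a memoryless channel with input $(A,X^k)$, which we take uniform. Given $A$, $Y^k$ and the single value $\phi_A(u)$, one can recover $X_i$ whenever $S_i\neq0$. That value has entropy at most $\ln q$, so
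\[
I(A,X^k;Y^k)\geq\left(1-(1-\epsilon)^k\right)\ln|\mathcal A|+(k\theta-1)\ln q .
\]
The rate per use is at least $C_0-k\epsilon^2\ln|\mathcal A|-(\ln q)/k=C_0-O(1/r)$.\hfill\QED

\medskip
The next lemma treats one use of the channel by a causal code. The variable $K$ will stand for information that nearly determines which words are used.

\begin{lemma}\label{le:c}
Let $T$ be a random strategy, let $(U,X,A)=T(S)$, and let $(T,K)$ be independent of the state and the channel's randomness. Let $\mathcal L(K)$ be a set of at most $N^3$ words determined by $K$. Put
\[
D=\ln|\mathcal A|-H(A|K),\qquad \mu=\Pr(S\neq0,\ U\notin\mathcal L(K)).
\]
Then, with an $o(1)$ that depends only on $r$ and $h$,
\begin{align}
I(T;Y|K,S)&\leq C_0-\epsilon D,\label{eq:a}\\
I(T;Y)&\leq C_0-h+2D/d+\mu\ln N+o(1).\label{eq:b}
\end{align}
\end{lemma}
\proof For (\ref{eq:a}), apply the chain rule. The outputs $\Pi$, $Z$ and $A'$ contribute at most $0$, $\theta\ln q$ and $\epsilon H(A|K)$, respectively.

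For (\ref{eq:b}), call $a$ \emph{bad} for $K$ if $\phi_a$ takes the same value on $d$ distinct words of $\mathcal L(K)$. The fraction of bad $a$ is at most $N^{3d}q^{1-d}=N^{4-d}\leq N^{-d/2}$. Hence
$H(A|K)\leq\ln2+\ln|\mathcal A|-\Pr(A\text{ bad})\frac d2\ln N$, that is,
\begin{equation}\label{eq:bad}
\Pr(A\text{ bad})\ln N\leq2(D+\ln2)/d.
\end{equation}
The output $A'$ adds at most $\epsilon\ln|\mathcal A|$ to $I(T;\Pi,Z)$. The event $S\neq0$ is visible in $Z$ and independent of $(T,K,\Pi)$. Since $Z$ is a function of $(S,T,\Pi)$, we get
\begin{align}
I(T;Y)&\leq\epsilon\ln|\mathcal A|+\theta\left[\ln q-H(Z|T,K,\Pi,S\neq0)\right]\nonumber\\
&=C_0-\theta\ln N+\theta H(S|Z,T,K,\Pi,S\neq0).\label{eq:equiv}
\end{align}

Fix $(T,K)$ and write $T(s)=(u_s,x_s,a_s)$. Call $s\in[N]$ \emph{regular} if $u_s\in\mathcal L(K)$ and $a_s$ is not bad. For regular $s$, let $m(s)$ be the number of regular $s'$ that produce the same $Z$ as $s$. If such an $s'$ has $(x_{s'},a_{s'})=(x_s,a_s)$, then $\phi_{a_s}(u_{s'})=\phi_{a_s}(u_s)$. At most $d-1$ words of $\mathcal L(K)$ satisfy this equation, and each contains at most $k$ states. Any $s'$ with a different pair $(x_{s'},a_{s'})$ produces the same $Z$ with probability at most $1/(q-1)$ over $\Pi$. Thus
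\[
\E_\Pi\, m(s)\leq(d-1)k+N/(q-1)\leq dk.
\]
Revealing whether $S$ is regular, and using Jensen's inequality, gives
\[
\theta H(S|Z,T,K,\Pi,S\neq0)\leq\theta\ln(2dk)+\big(\mu+\Pr(A\text{ bad})\big)\ln N.
\]
Since $\theta\ln(2dk)=O((\ln r)/r)$, combining this with (\ref{eq:bad}) and (\ref{eq:equiv}) proves (\ref{eq:b}).\hfill\QED

\medskip
We will always combine the two bounds in the same way. Since $\epsilon d=r$, considering the cases $D\geq h/\epsilon$ and $D<h/\epsilon$ shows that
\begin{equation}\label{eq:min}
\min\{C_0-\epsilon D,\ C_0-h+2D/d\}\leq C_0-h+2h/r.
\end{equation}
For a causal code of length $n$, let $T_i$ be the map from the current state to the inputs at time $i$. It is determined by the messages and the past, and $Y_i$ depends on these only through $T_i$. Therefore any message or pair of messages $W$ satisfies
\begin{equation}\label{eq:letter}
I(W;Y^n)\leq\sum_iI(W,Y^{i-1};Y_i)\leq\sum_iI(T_i;Y_i).
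\end{equation}
Below, a bar denotes an average over $i$. We omit the terms from Fano's inequality, which vanish as $n\to\infty$ for fixed $r$.

\subsection{Optimality of the Genie Bound}
\proof [Theorem \ref{th:mac}] The upper bound is Jafar's. For the lower bound, transmitter 1 observes $S$ and sends $u$. Transmitter 2 has no side information and sends $(x,a)$. The receiver sees only $Y$. Lemma \ref{le:nc} gives $\Cn_\Sigma\geq C_0-o(1)$.

For a causal code, take $K_i=(W_1,S^{i-1})$. Let $\mathcal L(K_i)$ consist of the words that transmitter 1 would send in states $1,\dots,N$, so that $\mu_i=0$. By (\ref{eq:letter}) and (\ref{eq:b}),
\[
R_1+R_2\leq C_0-h+2\bar D/d+o(1).
\]
Since $A_i$ is a function of $W_2$, we have $H(A_i|K_i)=H(A_i)$. So (\ref{eq:a}) with constant $K$ gives $I(T_i;Y_i)\leq I(T_i;Y_i|S_i)\leq C_0-\epsilon D_i$, and hence $R_1+R_2\leq C_0-\epsilon\bar D$. By (\ref{eq:min}), $\Cc_\Sigma\leq C_0-h+o(1)$.\hfill\QED

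\subsection{Example: Vanishing Causal Capacity}
Both capacities of the hashing channel are large. The full advantage can also occur when the causal capacity is almost zero.

Let $S_{T1}$ and $S_{T2}$ be independent and uniform on $[N]$. For this example only, set $k=\lceil\ln^2N\rceil$, $q=\lfloor N^2/k^4\rfloor$ and $\theta=h/(2\ln N)$. Transmitter $j$ sends a word $u_j\in[N]^k$, forced as before to contain $S_{Tj}$. Transmitter 1 also sends $x\in\mathbb Z_q$. An independent switch is closed with probability $\theta$. When it is open, $S_R=(S_{T1},S_{T2})$ and $Y$ is erased. When it is closed, $S_R$ is erased and
\[
Y=x+g(u_1,u_2)\pmod q
\]
for a fixed table $g$. Thus $H(S_{T1},S_{T2}|S_R)=h$. Holding both words constant over blocks of length $k$, as in Lemma \ref{le:nc}, gives $\Cn_\Sigma\geq(\theta-1/k)\ln q=h-o(1)$.

Choose the entries of $g$ independently and uniformly. Fix a pair of strategies and a set $E\subseteq\mathbb Z_q$. With the switch closed, the probability of $Y\in E$ is a sum of independent terms, one for each pair of words, and its mean is $|E|/q$. Each term lies between $0$ and the probability of its pair. These probabilities sum to one and are at most $k^2/N^2$. By Hoeffding's inequality, the sum exceeds its mean by $1/k$ with probability at most $\exp(-2N^2/k^4)$. The number of choices of $E$ and the strategies is at most
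\[
2^qq^NN^{2kN}=\exp\left((\ln2+o(1))N^2/k^4\right).
\]
So for some $g$, every pair of strategies leaves $Y$ within total variation $1/k$ of uniform when the switch is closed. By maximal coupling and Fano's inequality, its entropy is then at least $\ln q-(\ln q)/k-\ln2$. Applying (\ref{eq:letter}) to the output $(Y,S_R)$ gives
\[
\Cc_\Sigma\leq\theta\left((\ln q)/k+\ln2\right)\to0\qquad\text{as }N\to\infty.
\]

\section{The Broadcast Channel}
Suppose that one transmitter sends independent messages to two receivers with side information $S_{R1}$ and $S_{R2}$. If both receivers are given $S_T$, the causal and non-causal capacity regions coincide \cite[Theorem 1]{LNW}. Giving $S_T$ to receiver $j$ adds at most $H(S_T|S_{Rj})$ to its rate \cite[Section 7.1]{Jafar}. Hence
\[
\Cn_\Sigma-\Cc_\Sigma\leq H(S_T|S_{R1})+H(S_T|S_{R2}).
\]
Although there is only one encoder, this bound is also optimal.

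\begin{theorem}\label{th:bc}
For every $h>0$, the supremum of $\Cn_\Sigma-\Cc_\Sigma$ over two-receiver broadcast channels with $H(S_T|S_{R1})+H(S_T|S_{R2})=h$ equals $h$.
\end{theorem}
\proof We use the notation of Section \ref{sec:hash}. The transmitter observes $S$ and sends $(u,x,a)$ together with a further symbol $x'\in\mathbb G$. Receiver 2 has no side information and sees $Y$. Receiver 1 knows $S$ and sees $Y'=(\Pi',Z')$. Here $\Pi'=(\Pi'_u)$ is a fresh family of independent uniform permutations of $\mathbb G$, indexed by words, and $Z'=\Pi'_u(x')$.

[Non-causal achievability] In the scheme of Lemma \ref{le:nc}, receiver 1 can compute $u$ from the states and so recover $x'$. Thus $\Cn_\Sigma\geq\ln q+C_0-o(1)$.

[Causal converse] Let $K_i=(W_1,S^{i-1},Y^{i-1},Y'^{\,i-1})$ and $e_i=H(Z'_i|K_i,S_i,\Pi'_i)$. The pair $(S_i,\Pi'_i)$ is independent of the messages and the past. So the chain rule and (\ref{eq:a}) give
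\begin{align*}
nR_1&\leq I(W_1;S^n,Y'^{\,n})\leq\sum_i(\ln q-e_i),\\
nR_2&\leq I(W_2;S^n,Y^n,Y'^{\,n}|W_1)\leq\sum_i\left(I(T_i;Y_i|K_i,S_i)+e_i\right)\leq\sum_i(C_0-\epsilon D_i+e_i).
\end{align*}
Adding these, $R_1+R_2\leq\ln q+C_0-\epsilon\bar D$.

Let $\mathcal L(K_i)$ consist of the words $u$ with $\Pr(U_i=u|K_i,S_i=s)\geq N^{-2}$ for some $s\in[N]$. There are at most $N^3$ of them. Fix values of $(K_i,S_i,U_i,X'_i)$ with $S_i\neq0$ and $U_i\notin\mathcal L(K_i)$. Any input with a different word yields the same $Z'_i$ with probability $1/q$ over $\Pi'_i$. Hence the mean of $P(Z'_i|K_i,S_i,\Pi'_i)$ over $\Pi'_i$ is at most $N^{-2}+1/q\leq1/N$. By Jensen's inequality,
\[
e_i=\E\left[-\ln P(Z'_i|K_i,S_i,\Pi'_i)\right]\geq\mu_i\ln N.
\]
Now (\ref{eq:letter}) and (\ref{eq:b}) give $R_2\leq C_0-h+2\bar D/d+\bar e+o(1)$. Adding the bound on $R_1$,
\[
R_1+R_2\leq\ln q+C_0-h+2\bar D/d+o(1).
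\]
By (\ref{eq:min}), $\Cc_\Sigma\leq\ln q+C_0-h+o(1)$.\hfill\QED

\section{The Relay Channel}
In the physically degraded relay channel of \cite[Section 8]{Jafar}, the source and the relay both observe $S$, and the destination observes $S_D$. The channel law factors as
\[
P(y_R|x_S,x_R,s)\,P(y_D|y_R,x_R,s_D).
\]
The relay's input depends on its side information and its past received symbols. Jafar's bound for this model is $\Cn-\Cc\leq H(S|S_D)$.

\begin{theorem}\label{th:relay}
For every $h>0$, the supremum of $\Cn-\Cc$ over physically degraded relay channels with $H(S|S_D)=h$ equals $h$. This remains true when $S_D$ is constant and $Y_D=Y_R$.
\end{theorem}
\proof In the hashing channel, let the source send $(x,a)$, let the relay send $u$, and let $Y_D=Y_R=Y$. Lemma \ref{le:nc} gives $\Cn\geq C_0-o(1)$.

For a causal code, take $K_i=(S^{i-1},Y^{i-1})$. This determines the relay's word for each current state, so we can choose $\mathcal L(K_i)$ with $\mu_i=0$. By (\ref{eq:letter}) and (\ref{eq:b}), $R\leq C_0-h+2\bar D/d+o(1)$. By (\ref{eq:a}),
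\[
nR\leq I(W;S^n,Y^n)=\sum_iI(W;Y_i|K_i,S_i)\leq\sum_iI(T_i;Y_i|K_i,S_i)\leq n(C_0-\epsilon\bar D).
\]
Thus (\ref{eq:min}) gives $\Cc\leq C_0-h+o(1)$.\hfill\QED

\section{Conclusion}
For a single user, the greatest possible value of knowing future states is a single-letter function of the side information distribution. It is strictly less than the number of genie bits whenever that number is positive, and it grows only logarithmically with it. With a second transmitter, a second receiver or a relay, future states can be worth every genie bit.

Two questions remain. We have no closed form for $G(h)$ at intermediate $h$, where our results give the variational formula and the upper bound $F$. Also, the multiuser theorems settle the optimal bound for each value of the conditional entropy, using large alphabets. They do not identify the optimal bound for each fixed distribution, as Theorem \ref{th:exact} does for a single user.

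\bigskip
\appendix
\noindent{\Large\bf Appendix}
\section{Proof of the Small Entropy Expansion}
We prove (\ref{eq:small}). Write $\kappa(h)=\ln\ln(1/h)/\ln(1/h)$.

[Lower bound on $G$] Take the binary example with small $p$ and entropy $h$. In (\ref{eq:binary}) the first term is nonnegative, $x\leq p$, and $1-y\leq h/(1-p)$. So $\Delta\geq p\ln((1-p)^2/h)$. Since $p\ln(1/p)\leq h\leq p\ln(e/p)$,
\[
h-\Delta\leq p\ln\ln(e/p)+O(p)=(1+o(1))\,h\kappa(h).
\]

[Upper bound on $G$] Fix $P$ and use the representation (\ref{eq:race}). Put
\[
h_v=H(S|V=v),\qquad\delta_v=I(U;S|V=v)+H(S|U,T,V=v).
\]
Then $\Psi(P)\leq\E[h_V-\delta_V]$. The map $T$ does not depend on the law of $S$, so (\ref{eq:raceF}) applies to every conditional law of $S$. In particular,
\begin{equation}\label{eq:d0}
\delta_v\geq h_v-F(h_v).
\end{equation}

We first show that $\delta_v\geq(1-o(1))h_v\kappa(h_v)$, uniformly as $h_v\downarrow0$. Work conditionally on $V=v$, and write $p_s=P(s|v)$, $P_s=P(\cdot|s)$ and $Q=\sum_sp_sP_s$. Call the most likely state $0$, and put
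\[
p_0=1-\varepsilon,\qquad\ell=\ln(1/\varepsilon),\qquad h'=H(S|S\neq0,V=v).
\]
Then $\varepsilon\to0$ and $\varepsilon\ell\leq h_v\leq\varepsilon(\ell+1+h')$. Conditioning on the indicator of $S\neq0$ cannot increase either term of $\delta_v$. So (\ref{eq:raceF}) gives
\begin{equation}\label{eq:d1}
\delta_v\geq\varepsilon(h'-F(h')).
\end{equation}

For a second bound, let $s\neq0$. If $P_s(u)P_0(u)>0$, integrating over $Z_u$ in (\ref{eq:race}) gives the matching estimate of \cite{LiAnantharam},
\[
\Pr(T(s)=T(0)=u)=\left(\sum_{u'}\max\left\{\frac{P_s(u')}{P_s(u)},\frac{P_0(u')}{P_0(u)}\right\}\right)^{-1}\geq\frac{P_s(u)P_0(u)}{P_s(u)+P_0(u)}.
\]
When $T(s)=T(0)$, the posterior probability of $s$ given $(U,T)$ is at most $p_s/(p_0+p_s)\leq\varepsilon$. Therefore
\[
\delta_v\geq\sum_{s\neq0}p_s\sum_uP_s(u)\left[\ln\frac{P_s(u)}{Q(u)}+\frac{\ell P_0(u)}{P_s(u)+P_0(u)}\right].
\]
If $P_0(u)\geq Q(u)/2$, the last fraction is at least $z=\ell Q(u)/(2P_s(u)+Q(u))$. Since $z\geq\ln(ez)$, the bracket is then at least $\ln\big(e\ell P_s(u)/(2P_s(u)+Q(u))\big)$. The remaining $u$ have total $Q$-probability at most $2\varepsilon$, and for them we drop the fraction. By the log-sum inequality and $\varepsilon\ell\leq1/e$,
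\begin{equation}\label{eq:d2}
\delta_v\geq-\varepsilon\ln\left(\frac3{e\ell}+2\varepsilon\right)\geq\varepsilon(\ln\ell-1).
\end{equation}

If $h'>\ell$, then (\ref{eq:d1}) gives $\delta_v/h_v\geq1/2-o(1)$. Otherwise $\ell\sim\ln(1/h_v)$, and $\delta_v/h_v\geq(1-o(1))(\ln\ell)/\ell$. This follows from (\ref{eq:d2}) when $h'\leq\sqrt\ell$, and from (\ref{eq:d1}) when $\sqrt\ell<h'\leq\ell$. The uniform estimate is proved.

It remains to average over $v$. Given $0<\zeta<1$, choose $h_0$ so that $\kappa$ is increasing on $(0,h_0]$ and $\delta_v\geq(1-\zeta)h_v\kappa(h_v)$ whenever $0<h_v\leq h_0$. The function $F$ is concave with $F(0)=0$, so (\ref{eq:d0}) gives $\delta_v/h_v\geq1-F(h_0)/h_0>0$ whenever $h_v>h_0$. Let $h$ be small and put $h_1=h/\ln(1/h)$. Then every $v$ satisfies $\delta_v\geq(1-\zeta)\kappa(h_1)(h_v-h_1)$. Consequently, if $H(S|V)\leq h$,
\[
\Psi(P)\leq h-(1-\zeta)\kappa(h_1)(h-h_1).
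\]
Since $h_1=o(h)$, $\kappa(h_1)\sim\kappa(h)$, and $\zeta$ is arbitrary, (\ref{eq:small}) follows.\hfill\QED

\end{document}
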